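\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Zzz}{{\mathbb Z}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Secondary polytopes inscribed in ellipsoids]
{The secondary polytope of a polygon inscribed in a conic
is inscribed in an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the vertices of the secondary polytope of a convex polygon
lie on a quadric if and only if the vertices of the polygon lie on a conic.
The quadric is then unique, it is an ellipsoid, and we determine its
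equation. This explains the realizations of the associahedron with vertices
on a sphere that Ceballos and Ziegler list among their mysteries and
questions. As a consequence, in every dimension both the associahedron and
the cyclohedron may be inscribed in a sphere in such a way that the
symmetries of the regular polygon act by isometries.
\end{abstract}

\maketitle

\section{Introduction}

A polytope is {\em inscribable} if it is combinatorially equivalent to a
polytope with all of its vertices on a sphere. Steinitz~\cite{Steinitz}
found the first polytopes that are not inscribable, and Rivin~\cite{Rivin}
characterized the inscribable polytopes of dimension three. No comparable
criterion is known in higher dimensions; see the
survey~\cite{Padrol-Ziegler}, and the work of Manecke and
Sanyal~\cite{Manecke-Sanyal} on inscribed polytopes with a prescribed
normal fan. The condition is especially restrictive for a polytope with few
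facets and many vertices. The $n$-dimensional associahedron has
quadratically many facets and exponentially many vertices. The same is true
of its type~$B$ analogue, the cyclohedron of Bott and
Taubes~\cite{Bott-Taubes} and Simion~\cite{Simion}.

Many realizations of these two polytopes are
known~\cite{Ceballos-Santos-Ziegler,CFZ,Hohlweg-Lange,Lee,Loday}.
Gelfand, Kapranov and Zelevinsky~\cite{GKZ} obtained the associahedron as
the secondary polytope of an arbitrary convex polygon. In their note on
three open problems about the associahedron, Ceballos and
Ziegler~\cite{Ceballos-Ziegler} devote one problem to realizations with the
vertices on a sphere. The phenomenon to be explained is that the secondary
polytopes of certain special polygons, namely those with equally spaced
vertices on a quadratic curve, turn out to have their vertices on an
ellipsoid. That note is the closest earlier work. We claim no priority for
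this observation, nor for the case of equally spaced points on a parabola.

Here we determine exactly when the phenomenon occurs, and why. We say that
a polytope is {\em inscribed in a quadric} if some nonzero polynomial of
degree at most two on its affine hull vanishes at all of its vertices.

\begin{theorem}
\label{theorem_main}
For a convex polygon $P$ with at least five vertices the following
statements are equivalent:
\begin{enumerate}[(1)]
\item The vertices of $P$ lie on a conic.
\item The secondary polytope of $P$ is inscribed in an ellipsoid.
\item The secondary polytope of $P$ is inscribed in a quadric.
\end{enumerate}
When they hold, the polynomial defining the quadric is unique up to a scalar.
\end{theorem}

Thus neither the spacing of the vertices nor the type of the conic matters.
The explanation is a conservation law. Each triangulation determines a
planar path whose steps depend affinely on the corresponding vertex of the
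secondary polytope, and the signed area swept out by this path is the same
for all triangulations. The case of the circle shows that the cyclohedron
is inscribable, and it gives inscribed realizations with dihedral symmetry
in both types $A$ and $B$. To the best of our knowledge,
Theorem~\ref{theorem_main} and the inscribability of the cyclohedron in all
dimensions are new.

The paper is organized as follows. In Section~\ref{section_preliminaries}
we review secondary polytopes and the cyclohedron, and we parametrize the
three types of conics in a uniform way. In Section~\ref{section_triangle}
we establish two identities for a triangle inscribed in a conic. These are
used in Section~\ref{section_ellipsoid} to find the ellipsoid. The converse
and the uniqueness statement are proved in Section~\ref{section_converse}.
In Section~\ref{section_types} we derive the inscribed realizations of the
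associahedron and the cyclohedron. We close with some open questions.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{The secondary polytope of a polygon}

Let $P$ be a convex polygon with vertices $p_0,p_1,\ldots,p_m$ in
counterclockwise order. In particular, no three of these points are
collinear. Throughout, the {\em area} of a triangle means twice its
Euclidean area. For a triangulation $T$ of $P$ by diagonals, let
$\varphi_T(i)$ be the total area of the triangles of $T$ having $p_i$ as a
vertex. The {\em secondary polytope} $\Sigma(P)$ is the convex hull of the
vectors $\varphi_T\in\Rrr^{m+1}$. Let
$$
D(P)=\Bigl\{\mu\in\Rrr^{m+1} \: : \: \sum_i\mu_i=0,\ \sum_i\mu_ip_i=0\Bigr\}
$$
be the space of affine dependencies of the vertices. It has dimension $m-2$.
The following result may be found in~\cite[Chapter~7]{GKZ}.

\begin{theorem}[Gelfand--Kapranov--Zelevinsky]
\label{theorem_GKZ}
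The affine hull of $\Sigma(P)$ is a translate of $D(P)$. The map
$$
E\longmapsto \conv(\{\varphi_T \: : \: T \text{ uses every diagonal in } E\})
$$
is an inclusion-reversing bijection from the sets of pairwise noncrossing
diagonals of $P$ to the nonempty faces of $\Sigma(P)$. Thus $\Sigma(P)$ is
an associahedron of dimension $m-2$, and its vertices are the vectors
$\varphi_T$.
\end{theorem}

An invertible affine map of the plane leaves $D(P)$ unchanged and multiplies
$\Sigma(P)$ by a positive scalar. A {\em subpolygon} $S$ of $P$ is the
convex hull of at least three vertices of $P$. Extending vectors by zero,
we view $D(S)$ as a subspace of $D(P)$.

\begin{lemma}
\label{lemma_subpolygon}
\begin{enumerate}[(a)]
\item For every subpolygon $S$, there is a translate of $\Sigma(S)$ all of
whose vertices are vertices of $\Sigma(P)$.
\item If the subpolygons $S$ and $S'$ are quadrilaterals with disjoint
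interiors, then $\Sigma(P)$ has four vertices of the form $\varphi$,
$\varphi+\alpha$, $\varphi+\alpha'$ and $\varphi+\alpha+\alpha'$, where
$\alpha$ spans $D(S)$ and $\alpha'$ spans $D(S')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a triangulation of the part of $P$ outside $S$, respectively outside
$S\cup S'$, and let the triangulation of the remaining part vary.
\end{proof}

\subsection{The cyclohedron}

Consider a centrally symmetric convex $(2n+2)$-gon. The $n$-dimensional
{\em cyclohedron} is the simple polytope whose nonempty faces correspond,
with inclusion reversed, to the centrally symmetric sets of pairwise
noncrossing diagonals of this polygon. The dual simplicial polytope is
Simion's type~$B$ associahedron~\cite{Simion}.

\subsection{Polygons inscribed in a conic}

Let $\kappa\in\{1,0,-1\}$. Define $s(t)$ to be $\sin t$, $t$ or $\sinh t$,
respectively, and let $c(t)=s'(t)$. In all three cases we have
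$c(t)^2+\kappa s(t)^2=1$ and $c(2t)=1-2\kappa s(t)^2$, as well as
\begin{equation}
\label{equation_addition}
s(t\pm r)=s(t)c(r)\pm c(t)s(r),
\qquad
s(t+r)s(t-r)=s(t)^2-s(r)^2 .
\end{equation}
Set
$$
u(t)=(c(t),s(t))
\qquad\text{and}\qquad
\gamma(t)=(s(t)c(t),s(t)^2).
$$
The curve $\gamma$ lies on the conic $\xi^2+\kappa\eta^2=\eta$. It traces
a circle with period $\pi$, a parabola, or one branch of a hyperbola. The
addition formulas give
\begin{equation}
\label{equation_u}
\det(u(r),u(t))=s(t-r),
\qquad
\gamma(t)-\gamma(r)=s(t-r)\,u(r+t).
\end{equation}

\begin{definition}
A {\em standard polygon} has vertices $p_i=\gamma(t_i)$, where
$t_0<t_1<\cdots<t_m$. When $\kappa=1$ we also require $t_m-t_0<\pi$.
\end{definition}

By~\eqref{equation_u}, for $i<j<k$ the signed area of the triangle
$p_ip_jp_k$ is
\begin{equation}
\label{equation_area}
A_{ijk}=s(t_j-t_i)\,s(t_k-t_j)\,s(t_k-t_i).
\end{equation}
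This number is positive, so the points $p_i$ are in convex position and in
counterclockwise order.

\begin{lemma}
\label{lemma_standard}
A convex polygon with at least five vertices, all lying on a conic, is
affinely equivalent to a standard polygon.
\end{lemma}
\begin{proof}
Two lines contain at most four of the vertices, so the conic is an ellipse,
a parabola or a hyperbola. We only have to show that in the last case all
vertices lie on one branch. Take the hyperbola to be $\xi\eta=1$. If both
branches are used, we may assume that four of the vertices have abscissas
$\xi_1<0<\xi_2<\xi_3<\xi_4$. The numbers
$\xi_i/\prod_{j\neq i}(\xi_i-\xi_j)$ form an affine dependency of these
four points, with signs $+,+,-,+$. Hence the third point lies in the convex
hull of the other three, a contradiction.
\end{proof}

For fixed $t$, the expansions
\begin{align*}
s(2t-2r)&=s(2t)\,(1-2\kappa s(r)^2)-2c(2t)\,s(r)c(r),\\
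s(t-r)^2&=s(t)^2\,(1-\kappa s(r)^2)-2s(t)c(t)\,s(r)c(r)+c(t)^2s(r)^2
\end{align*}
are affine functions of the point $\gamma(r)$. Thus for a standard polygon
$P$, every $\mu\in D(P)$ and every real number $t$ satisfy
\begin{equation}
\label{equation_dependency}
\sum_{i=0}^m\mu_i\,s(2t-2t_i)=0
\qquad\text{and}\qquad
\sum_{i=0}^m\mu_i\,s(t-t_i)^2=0 .
\end{equation}

\section{Two identities for an inscribed triangle}
\label{section_triangle}

Let $\omega$ be an alternating bilinear form on a real vector space. For a
sequence $V=(e_1,\ldots,e_r)$ of vectors define
$$
\sigma(V)=\sum_i e_i
\qquad\text{and}\qquad
\Lambda(V)=\sum_{i<j}\omega(e_i,e_j).
$$
Until Section~\ref{section_converse} the form $\omega$ is the determinant
on $\Rrr^2$. In this case $\Lambda(V)$ is twice the signed Euclidean area
swept out by the path with steps $e_1,\ldots,e_r$, as seen from its
starting point.

\begin{lemma}
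\label{lemma_Lambda}
\begin{enumerate}[(a)]
\item If $V$ is the concatenation of the sequences $V_1,\ldots,V_r$, then
$\Lambda(V)=\Lambda(V_1)+\cdots+\Lambda(V_r)
+\Lambda(\sigma(V_1),\ldots,\sigma(V_r))$.
\item Replacing consecutive multiples of one vector by their sum changes
neither $\sigma$ nor $\Lambda$.
\item If $\sigma(V)=0$, then $\Lambda(V)$ is invariant under cyclic shifts
of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is bilinearity, and part~(b) is a special case of it. Moving $e_1$
to the end of $V$ changes $\Lambda(V)$ by $-2\omega(e_1,\sigma(V))$, which
proves~(c).
\end{proof}

Fix a standard polygon. For $i<j$ write
$$
u_i=u(2t_i),
\qquad
w_{ij}=s(t_j-t_i)^3\,u(t_i+t_j),
\qquad
F(t)=3\int_0^t s(r)^6\,dr .
$$
When the conic is a circle, the vector $w_{ij}$ is, up to a fixed
similarity, the first moment about the center of the circular segment cut
off by the chord $p_ip_j$. This accounts for the first identity below. The
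second identity is the source of the ellipsoid.

\begin{proposition}
\label{proposition_triangle}
Let $i<j<k$, let $A=A_{ijk}$, and let
$V=(Au_i,\,w_{ij},\,Au_j,\,w_{jk},\,Au_k)$. Then
\begin{align}
\sigma(V)&=w_{ik},
\label{equation_first}\\
\Lambda(V)&=F(t_k-t_i)-F(t_j-t_i)-F(t_k-t_j).
\label{equation_second}
\end{align}
\end{proposition}
\begin{proof}
Put $a=t_j-t_i$ and $b=t_k-t_j$. Let $x=s(a)$, $y=s(b)$ and $z=s(a+b)$, so
that $A=xyz$, and denote the squares of $x$, $y$ and $z$ by $X$, $Y$
and~$Z$. By~\eqref{equation_addition} we have
$$
z=x\,c(b)+y\,c(a),\quad x=z\,c(b)-y\,c(a+b),\quad y=z\,c(a)-x\,c(a+b).
$$
Multiply these equations by $z$, $x$ and $y$, respectively, and solve the
resulting linear system to obtain
\begin{equation}
\label{equation_cosines}
\begin{gathered}
2yz\,c(a)=Y+Z-X,\qquad 2xz\,c(b)=X+Z-Y,\\
2xy\,c(a+b)=Z-X-Y.
\end{gathered}
\end{equation}
Together with~\eqref{equation_addition} this yields
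\begin{equation}
\label{equation_list}
\begin{gathered}
A\,s(2a)=X(Y+Z-X),\qquad A\,s(2b)=Y(X+Z-Y),\\
A\,s(2a+2b)=Z(Z-X-Y),\\
x\,s(a+2b)=Z-Y,\qquad y\,s(2a+b)=Z-X.
\end{gathered}
\end{equation}
The five vectors in $V$ are multiples of $u(2t_i+\theta)$, where $\theta$
equals $0$, $a$, $2a$, $2a+b$ and $2a+2b$. The coefficients are $A$, $x^3$,
$A$, $y^3$ and $A$. All determinants below are evaluated
by~\eqref{equation_u} and~\eqref{equation_list}.

We begin with~\eqref{equation_first}. We have
\begin{align*}
\det(u_i,\sigma(V))
&=x^4+A\,s(2a)+y^3s(2a+b)+A\,s(2a+2b)\\
&=X^2+X(Y+Z-X)+Y(Z-X)+Z(Z-X-Y)\\
&=Z^2=\det(u_i,w_{ik}).
\end{align*}
Exchanging the roles of $a$ and $b$ gives
$\det(\sigma(V),u_k)=Z^2=\det(w_{ik},u_k)$. This
proves~\eqref{equation_first} when $u_i$ and $u_k$ are linearly
independent, that is, when $s(2a+2b)\neq0$. The remaining case follows by
continuity.

Next, adding the ten determinants in $\Lambda(V)$ gives
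\begin{align*}
\Lambda(V)
&=A^2\,\bigl(s(2a)+s(2b)+s(2a+2b)\bigr)+Ax^3\,\bigl(2x+s(a+2b)\bigr)\\
&\qquad+Ay^3\,\bigl(2y+s(2a+b)\bigr)+x^3y^3z\\
&=A\,\bigl(Z^2-(X-Y)^2+X(2X+Z-Y)+Y(2Y+Z-X)+XY\bigr)\\
&=A\,h,
\end{align*}
where $h=X^2+Y^2+Z^2+XY+XZ+YZ$. We now fix $a$ and differentiate with
respect to $b$. By~\eqref{equation_cosines},
\begin{gather*}
A'=xz\,c(b)+xy\,c(a+b)=Z-Y,\\
A\,Y'=Y(X+Z-Y),\qquad A\,Z'=Z(Z-X-Y).
\end{gather*}
Hence
\begin{align*}
(Ah)'&=(Z-Y)\,h+Y(X+Z-Y)(X+2Y+Z)\\
&\qquad+Z(Z-X-Y)(X+Y+2Z).
\end{align*}
View the right-hand side as a polynomial in $X$. The coefficient of $X^2$
is $(Z-Y)+Y-Z=0$, and the coefficient of $X$ is
$(Z^2-Y^2)+Y(2Z+Y)-Z(Z+2Y)=0$. The constant term is
$$
(Z^3-Y^3)+Y(Z^2+YZ-2Y^2)+Z(2Z^2-YZ-Y^2)=3Z^3-3Y^3 .
$$
Therefore $(Ah)'=F'(a+b)-F'(b)$. Both $Ah$ and $F(a+b)-F(a)-F(b)$ vanish at
$b=0$, so they are equal.
\end{proof}

\begin{remark}
{\rm For the parabola, equation~\eqref{equation_second} is the classical
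identity
$$
(a+b)^7-a^7-b^7=7ab(a+b)(a^2+ab+b^2)^2,
$$
known from the work of Lam\'e and Cauchy on Fermat's equation of exponent
seven.}
\end{remark}

\section{The ellipsoid}
\label{section_ellipsoid}

In this section $P$ is a standard polygon. Define a quadratic form and a
linear form on $\Rrr^{m+1}$ by
\begin{align*}
q(\mu)&=-\sum_{0\leq i<j\leq m}s(2t_j-2t_i)\,\mu_i\mu_j,\\
\ell(\mu)&=\sum_{i=0}^m\mu_i\sum_{j=1}^m
s(t_j-t_{j-1})^3\,s(|2t_i-t_{j-1}-t_j|).
\end{align*}
Our goal is the following result. By Lemma~\ref{lemma_standard} it gives
the implication from~(1) to~(2) in Theorem~\ref{theorem_main}.

\begin{theorem}
\label{theorem_ellipsoid}
The number $q(\varphi_T)-\ell(\varphi_T)$ is the same for all
triangulations $T$ of $P$, and the form $q$ is positive definite on $D(P)$.
Hence $\Sigma(P)$ is inscribed in an ellipsoid.
\end{theorem}

For a triangulation $T$ of the subpolygon with vertices
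$p_i,p_{i+1},\ldots,p_k$, define the {\em path of $T$} to be the sequence
$$
W(T)=\bigl(\varphi_T(i)\,u_i,\ w_{i,i+1},\ \varphi_T(i+1)\,u_{i+1},\ \ldots,\
w_{k-1,k},\ \varphi_T(k)\,u_k\bigr).
$$
We allow $k=i+1$. In this case $T$ has no triangles and $\varphi_T=0$.

\begin{proposition}
\label{proposition_path}
Every triangulation $T$ of the subpolygon with vertices $p_i,\ldots,p_k$
satisfies
$$
\sigma(W(T))=w_{ik}
\quad\text{and}\quad
\Lambda(W(T))=F(t_k-t_i)-\sum_{j=i+1}^kF(t_j-t_{j-1}).
$$
\end{proposition}
\begin{proof}
We use induction on $k-i$. For $k=i+1$ the path is $(0,w_{ik},0)$ and both
statements hold. Otherwise let $p_ip_jp_k$ be the triangle of $T$
containing the side $p_ip_k$, and let $A=A_{ijk}$. The other triangles form
a triangulation $T'$ on $p_i,\ldots,p_j$ and a triangulation $T''$ on
$p_j,\ldots,p_k$. The path $W(T)$ is obtained from the concatenation
$$
(Au_i),\ W(T'),\ (Au_j),\ W(T''),\ (Au_k)
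$$
by merging the consecutive multiples of $u_i$, of $u_j$ and of $u_k$. By
the induction hypothesis, the sums of these five blocks form the sequence
$V$ of Proposition~\ref{proposition_triangle}. Lemma~\ref{lemma_Lambda} now
gives $\sigma(W(T))=\sigma(V)$ and
$$
\Lambda(W(T))=\Lambda(W(T'))+\Lambda(W(T''))+\Lambda(V).
$$
The two statements follow from~\eqref{equation_first},
\eqref{equation_second} and the induction hypothesis.
\end{proof}

\begin{proposition}
\label{proposition_positive}
The form $q$ is positive definite on $D(P)$.
\end{proposition}
\begin{proof}
Let $\mu\in D(P)$ be nonzero and consider the continuous function
$$
g(t)=\sum_{i\: :\: t_i\leq t}\mu_i\,s(2t-2t_i).
$$
It vanishes for $t\leq t_0$, and by~\eqref{equation_dependency} it also
vanishes for $t\geq t_m$. Between consecutive points $t_i$ it satisfies
$g''=-4\kappa g$, and at $t_i$ its derivative jumps by $2\mu_i$. In
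particular, $g$ is not identically zero. Since $(gg')'=(g')^2-4\kappa g^2$
away from the points $t_i$, integration gives
\begin{equation}
\label{equation_energy}
\int_{t_0}^{t_m}\bigl(g'(t)^2-4\kappa\,g(t)^2\bigr)\,dt
=-2\sum_{j=0}^m\mu_j\,g(t_j)=2q(\mu).
\end{equation}
For $\kappa\leq0$ the integral is positive, as $g$ is not constant.

Now let $\kappa=1$. The derivative of $s(t)^2$ is $s(2t)$,
so~\eqref{equation_dependency} implies
$$
\int_{t_0}^{t_m}g(t)\,dt=\sum_{i=0}^m\mu_i\,s(t_m-t_i)^2=0.
$$
Restrict $g$ to the interval $[t_0,t_0+\pi]$ and extend it periodically.
The result is continuous and piecewise smooth, and its Fourier series
$\sum_k g_ke^{2\mathrm{i}kt}$ has $g_0=0$. By Parseval's identity,
\begin{equation}
\label{equation_Parseval}
2q(\mu)=4\pi\sum_{|k|\geq2}(k^2-1)\,|g_k|^2\geq0,
\end{equation}
which is Wirtinger's inequality. If equality held, then $g$ would be a
linear combination of $\sin2t$ and $\cos2t$ on $[t_0,t_0+\pi]$. This is
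impossible, because $g$ is nonzero and vanishes on the interval
$[t_m,t_0+\pi]$, which has positive length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_ellipsoid}]
Let $T$ be a triangulation of $P$. Expanding by~\eqref{equation_u}, we find
$$
\Lambda(W(T))=-q(\varphi_T)+\ell(\varphi_T)
+\Lambda(w_{01},w_{12},\ldots,w_{m-1,m}).
$$
By Proposition~\ref{proposition_path} the left-hand side does not depend on
$T$, and neither does the last term. Thus the vertices of $\Sigma(P)$ lie
on a level set of $q-\ell$. By Theorem~\ref{theorem_GKZ} and
Proposition~\ref{proposition_positive}, this level set meets the affine
hull of $\Sigma(P)$ in an ellipsoid.
\end{proof}

\section{Recovering the conic from the quadric}
\label{section_converse}

In this section $P$ is an arbitrary convex polygon with at least five
vertices. We complete the proof of Theorem~\ref{theorem_main} by showing
the following.

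\begin{theorem}
\label{theorem_converse}
The polynomials of degree at most two on the affine hull of $\Sigma(P)$
that vanish at all of its vertices form a space of dimension at most one.
If this space is nonzero, then the vertices of $P$ lie on a conic.
\end{theorem}

We use homogeneous coordinates and write $v_i=(p_i,1)\in\Rrr^3$. For a
vector $o\in\Rrr^3$ define a quadratic form on $D(P)$ by
$$
q_o(\mu)=-\sum_{i<j}\det(o,v_i,v_j)\,\mu_i\mu_j .
$$
This is $-\Lambda(\mu_0v_0,\ldots,\mu_mv_m)$ for the alternating form
$\omega=\det(o,\cdot,\cdot)$. The sequence has sum zero, so by
Lemma~\ref{lemma_Lambda}(c) the form $q_o$ does not depend on which vertex
is listed first. Its restriction to $D(S)$ is the corresponding form of the
subpolygon $S$.

The vertices of a convex pentagon $S$ lie on a unique conic, and this conic
is nondegenerate. Let $o_S\in\Rrr^3$ be a nonzero vector representing its
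{\em center}, that is, the pole of the line at infinity. For a parabola the
center is the point at infinity in the direction of the axis.

\begin{lemma}
\label{lemma_pentagon}
Let $S$ be a convex pentagon.
\begin{enumerate}[(a)]
\item If $q_o$ vanishes on $D(S)$, then $o=0$.
\item If a polynomial of degree at most two on the affine hull of
$\Sigma(S)$ vanishes at all of its vertices, then its quadratic part is
$q_o$ for some multiple $o$ of $o_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $K$ be the nondegenerate symmetric bilinear form on $\Rrr^3$
defining the conic through $S$. Choose four vertices of $S$ and a nonzero
affine dependency $\mu$ among them. Let $e_1,e_2,e_3,e_4$ be the four
vectors $\mu_iv_i$ in cyclic order. They have sum zero, any three of them
are linearly independent, and
$$
q_o(\mu)=-\det(o,\,e_1+e_2,\,e_2+e_3).
$$
Hence $o$ lies in the span of $e_1+e_2$ and $e_2+e_3$. Since
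$K(e_i,e_i)=0$ for all $i$, both $K(e_1+e_2,e_1+e_3)$ and
$K(e_2+e_3,e_1+e_3)$ are equal to
$$
K(e_1,e_2)+K(e_1,e_3)+K(e_2,e_3)=\tfrac12K(e_4,e_4)=0.
$$
Therefore $K(o,e_1+e_3)=0$. The vector $e_1+e_3=-(e_2+e_4)$ represents the
crossing point of the two diagonals of the chosen quadrilateral. The five
crossing points of the diagonals of a convex pentagon are not collinear, so
the vectors representing them span $\Rrr^3$. As $K$ is nondegenerate, we
conclude $o=0$.

(b) The statement is invariant under affine maps of the plane, so by
Lemma~\ref{lemma_standard} we may assume that $S$ is standard. The polytope
$\Sigma(S)$ is a convex pentagon, and therefore the polynomials in question
form a one-dimensional space. By Theorem~\ref{theorem_ellipsoid} their
quadratic parts are the multiples of $q$. We have $u_i=Lv_i$, where
$L(\xi,\eta,\zeta)=(\zeta-2\kappa\eta,\,2\xi)$. The kernel of $L$ is
spanned by $(0,1,2\kappa)$. Hence the alternating form
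$(v,v')\mapsto\det(Lv,Lv')$ equals $\det(o,\cdot,\cdot)$ for some multiple
$o$ of $(0,1,2\kappa)$, and $q=q_o$ by~\eqref{equation_u}. Finally, the
gradient of $\xi^2+\kappa\eta^2-\eta\zeta$ at $(0,1,2\kappa)$ is
$(0,0,-1)$. Thus this vector represents the pole of the line $\zeta=0$.
\end{proof}

Call a quadratic form $Q$ on $D(P)$ {\em rectangular} if the lines $D(S)$
and $D(S')$ are orthogonal with respect to $Q$ whenever the subpolygons $S$
and $S'$ are quadrilaterals with disjoint interiors.

\begin{lemma}
\label{lemma_hexagon}
If $H$ is a convex hexagon, then every rectangular form on $D(H)$ is equal
to $q_o$ for a unique $o\in\Rrr^3$.
\end{lemma}
\begin{proof}
Read indices modulo $6$, and let $\beta_i$ be a nonzero affine dependency
of $p_i,p_{i+1},p_{i+2},p_{i+3}$. A rectangular form satisfies three linear
conditions, namely that $\beta_i$ is orthogonal to $\beta_{i+3}$ for
$i=0,1,2$. The supports of $\beta_i$ and $\beta_{i+3}$ intersect in
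$\{i,i+3\}$. So for $i=0,1,2$ the form $\mu\mapsto\mu_i^2$ violates the
$i$th condition and satisfies the other two. Hence the three conditions are
linearly independent. The quadratic forms on $D(H)$ make up a space of
dimension six, and thus the solution space has dimension three.

Every form $q_o$ is a solution. Indeed, start at the vertex $p_i$ and
concatenate the sequence of four vectors belonging to $\beta_i$ with the
sequence of four vectors belonging to $\beta_{i+3}$. Both sequences have
sum zero, so Lemma~\ref{lemma_Lambda} gives
$q_o(\beta_i+\beta_{i+3})=q_o(\beta_i)+q_o(\beta_{i+3})$. By
Lemma~\ref{lemma_pentagon}(a) the linear map $o\mapsto q_o$ is injective.
Its image is therefore the entire solution space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_converse}]
If $P$ is a pentagon then so is $\Sigma(P)$, and both statements hold since
five points in convex position lie on a unique conic. Assume from now on
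that $P$ has at least six vertices. Let $f$ be a polynomial as in the
theorem, and let the form $Q$ on $D(P)$ be its quadratic part. For the four
vertices in Lemma~\ref{lemma_subpolygon}(b) we have
\begin{align*}
0&=f(\varphi+\alpha+\alpha')-f(\varphi+\alpha)-f(\varphi+\alpha')+f(\varphi)\\
&=Q(\alpha+\alpha')-Q(\alpha)-Q(\alpha').
\end{align*}
Hence $Q$ is rectangular.

By Lemma~\ref{lemma_hexagon}, for each hexagonal subpolygon $H$ there is a
unique vector $o$ such that $Q=q_o$ on $D(H)$. By
Lemma~\ref{lemma_pentagon}(a), two hexagons with five common vertices give
the same vector. Any two hexagons are joined by a chain of such pairs, so
$o$ does not depend on $H$. It depends linearly on $f$. By
Lemmas~\ref{lemma_subpolygon}(a) and~\ref{lemma_pentagon},
\begin{equation}
\label{equation_center}
o\in\Rrr\,o_S\quad\text{for every pentagonal subpolygon $S$.}
\end{equation}

We claim that $o=0$ implies $f=0$. For $1\leq i\leq m-2$ let $\alpha_i$ be
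a nonzero affine dependency of $p_0,p_i,p_{i+1},p_{i+2}$. These vectors
form a basis of $D(P)$. If $|i-j|\geq2$, then $\alpha_i$ and $\alpha_j$ are
orthogonal because $Q$ is rectangular. If $|i-j|\leq1$, then they lie in a
common space $D(H)$, on which $Q=q_o=0$. Thus $Q=0$, and $f$ is an affine
function vanishing at all vertices of $\Sigma(P)$. This proves the claim.
Together with~\eqref{equation_center}, it gives the first statement of the
theorem.

Suppose finally that $f\neq0$, so that $o\neq0$.
By~\eqref{equation_center}, the conic through any five vertices of $P$ has
center $o$. We consider two cases.
\begin{enumerate}[(i)]
\item
If $o$ is a point at infinity, choose coordinates in which it is the
vertical direction. Each of these conics is then the graph of a quadratic
polynomial. Such a graph is determined by any three of its points. Choose
any three vertices of $P$.
\item
If $o$ is a finite point, take it to be the origin. Each of these conics
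then has an equation $B(p)=1$, where $B$ is a binary quadratic form. In
particular, the origin is not a vertex. A line contains at most two
vertices, so we may choose three vertices lying on three distinct lines
through the origin. The form $B$ is determined by its values at these three
vertices.
\end{enumerate}
In either case, all pentagons containing the three chosen vertices lie on
the same conic. This conic contains every vertex of $P$.
\end{proof}

\section{Inscribed associahedra of types $A$ and $B$}
\label{section_types}

For a standard polygon $P$, the form $q$ turns the affine hull of
$\Sigma(P)$ into a Euclidean space, in which the ellipsoid of
Theorem~\ref{theorem_ellipsoid} is a sphere. We first apply this to a
regular polygon.

\begin{theorem}
\label{theorem_type_A}
For every $n\geq2$ there is an $n$-dimensional associahedron inscribed in a
sphere on which the symmetry group of the regular $(n+3)$-gon acts by
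isometries, permuting the vertices as it permutes the triangulations.
\end{theorem}
\begin{proof}
Let $N=n+3$, $\kappa=1$ and $t_j=\pi j/N$ for $0\leq j\leq N-1$. Then $P$
is a regular $N$-gon. Its symmetry group acts on $\Sigma(P)$ by permuting
coordinates. By Theorem~\ref{theorem_converse} it preserves the sphere
through the vertices, and an affine map carrying a sphere onto itself is an
isometry.
\end{proof}

The only point of the affine hull fixed by all rotations is the one whose
coordinates are all equal. This point is therefore the center of the sphere.

To pass to type~$B$ we intersect with the fixed space of the central
symmetry. The construction is an instance of Reiner's equivariant secondary
polytope~\cite{Reiner}. What matters here is that the intersection creates
no new vertices, and we include the short argument.

\begin{theorem}
\label{theorem_type_B}
For every $n\geq2$ there is an $n$-dimensional cyclohedron inscribed in a
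sphere on which the symmetry group of the regular $(2n+2)$-gon acts by
isometries. Dually, Simion's type~$B$ associahedron has a realization with
all facet hyperplanes tangent to a sphere contained in it.
\end{theorem}
\begin{proof}
Let $P$ be the regular $(2n+2)$-gon of Theorem~\ref{theorem_type_A}. Let
$\iota$ be the permutation of coordinates induced by the central symmetry,
let $M$ be its fixed space, and set $C=\Sigma(P)\cap M$. The nonempty faces
of $C$ correspond, with inclusion preserved, to the faces of $\Sigma(P)$
whose relative interior meets $M$. These are exactly the $\iota$-invariant
faces. Indeed, the centroid of the vertices of an invariant face lies in
$M$, and a face sharing a relative interior point with its image under
$\iota$ is equal to that image. By Theorem~\ref{theorem_GKZ} the invariant
faces correspond to the centrally symmetric sets of noncrossing diagonals.
Hence $C$ is a cyclohedron.

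Consider a centrally symmetric set of noncrossing diagonals which leaves a
cell with at least four sides. If the central symmetry moves this cell, we
may add a diagonal of the cell together with its image. If it fixes the
cell, we may add a diagonal joining two antipodal vertices of the cell.
Thus every maximal such set is a triangulation. It follows that every
vertex of $C$ is a vertex of $\Sigma(P)$, so $C$ is inscribed in a sphere.

The symmetries of $P$ commute with $\iota$, and hence they restrict to
isometries of $C$. They fix the centroid of the vertices of $C$, so this
interior point of $C$ is the center of the sphere. The last statement
follows by taking the polar of $C$ with respect to the sphere.
\end{proof}

The sphere in Theorem~\ref{theorem_type_A} has a simple equation in terms
of the discrete Fourier transform
$\widehat{\mu}(r)=\sum_{j=0}^{N-1}\mu_j\,e^{-2\pi\mathrm{i}jr/N}$.

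\begin{corollary}
\label{corollary_Fourier}
For $N\geq5$, the sum
$$
\sum_{r=2}^{N-2}
\frac{|\widehat{\varphi_T}(r)|^2}
{\sin\frac{(r-1)\pi}{N}\,\sin\frac{(r+1)\pi}{N}}
$$
has the same value for all triangulations $T$ of a regular $N$-gon.
\end{corollary}
\begin{proof}
Let $\mu\in D(P)$ be the vector from the center of the sphere to
$\varphi_T$. Then $q(\mu)$ does not depend on $T$. We have
$\widehat{\mu}(r)=0$ for $r\equiv0,\pm1$ modulo $N$, and
$\widehat{\mu}(r)=\widehat{\varphi_T}(r)$ otherwise. The periodic function
$g$ in the proof of Proposition~\ref{proposition_positive} satisfies
$g''+4g=2\sum_j\mu_j\delta_{t_j}$ as a distribution on $\Rrr/\pi\Zzz$.
Hence $(4-4k^2)\,g_k=2\widehat{\mu}(k)/\pi$, and~\eqref{equation_Parseval}
becomes
$$
2\pi\,q(\mu)=\sum_{|k|\geq2}\frac{|\widehat{\mu}(k)|^2}{k^2-1}.
$$
Group the terms by the residue of $k$ modulo $N$. For $2\leq r\leq N-2$,
the partial fraction expansion of the cotangent gives
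\begin{align*}
\sum_{k\equiv r}\frac{1}{k^2-1}
&=\frac{\pi}{2N}\left(\cot\frac{(r-1)\pi}{N}-\cot\frac{(r+1)\pi}{N}\right)\\
&=\frac{\pi\sin\frac{2\pi}{N}}
{2N\sin\frac{(r-1)\pi}{N}\,\sin\frac{(r+1)\pi}{N}} .
\end{align*}
Thus the sum in the statement is a fixed multiple of $q(\mu)$.
\end{proof}

\begin{example}
{\rm
Scale a regular hexagon so that three consecutive vertices span a triangle
of area~$1$. The sum in Corollary~\ref{corollary_Fourier} is
$4|\widehat{\varphi_T}(2)|^2+\frac43|\widehat{\varphi_T}(3)|^2$. Up to
symmetry there are three triangulations, listed in
Table~\ref{table_hexagon}.}
\end{example}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
Diagonals & $\varphi_T$ & $|\widehat{\varphi_T}(2)|^2$ &
$|\widehat{\varphi_T}(3)|^2$ & Sum\\
\hline\hline
$02,\ 03,\ 04$ & $(6,1,3,4,3,1)$ & $36$ & $36$ & $192$\\
\hline
$02,\ 25,\ 35$ & $(3,1,5,3,1,5)$ & $48$ & $0$ & $192$\\
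\hline
$02,\ 24,\ 04$ & $(5,1,5,1,5,1)$ & $0$ & $144$ & $192$\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{The triangulations of a regular hexagon up to symmetry.}
\label{table_hexagon}
\end{table}

Finally, we record what Proposition~\ref{proposition_path} says for equally
spaced points on a parabola; compare~\cite{Ceballos-Ziegler}. Here the
triangle with vertices $i<j<k$ has area $(j-i)(k-j)(k-i)$.

\begin{corollary}
\label{corollary_integer}
Let $m\geq3$ and let $P$ have vertices $(i,i^2)$ for $0\leq i\leq m$. For a
triangulation $T$ of $P$ define $x_T\in\Zzz^m$ by
$$
x_T(j)=2\,\bigl(\varphi_T(0)+\cdots+\varphi_T(j-1)\bigr)+2j-1-m^3
\quad\text{for $1\leq j\leq m$.}
$$
The points $x_T$ are the vertices of an $(m-2)$-dimensional associahedron,
and each of them satisfies $\sum_{j=1}^m x_T(j)^2=(m^7-m)/7$.
\end{corollary}
\begin{proof}
The sum of the coordinates is constant on the affine hull of $\Sigma(P)$,
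so the affine map $\varphi_T\mapsto x_T$ is injective there. This proves
the first statement. We have $\kappa=0$, $t_i=i$ and $u(t)=(1,t)$. Regard
the vector $\lambda u(t)$ as a mass $\lambda$ at the position $t$. The path
$W(T)$ then consists of the masses $\varphi_T(i)$ at the positions $2i$ and
unit masses at the positions $2j-1$. By
Proposition~\ref{proposition_path} the total mass is $m^3$, and
$\Lambda(W(T))=3(m^7-m)/7$. Let $R(t)$ be the mass to the left of $t$. Then
$2R(t)-m^3$ equals $x_T(j)-1$ on the interval $(2j-2,2j-1)$, and it equals
$x_T(j)+1$ on the interval $(2j-1,2j)$. Hence
$$
\Lambda(W(T))=\int_0^{2m}R(t)\,\bigl(m^3-R(t)\bigr)\,dt
=\frac12\Bigl(m^7-m-\sum_{j=1}^m x_T(j)^2\Bigr).
$$
Comparing the two expressions for $\Lambda(W(T))$ completes the proof.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{theorem_type_A} and~\ref{theorem_type_B} cover the
generalized associahedra~\cite{CFZ} of types $A$, $B$ and $C$. Our method
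does not apply to type $D$, whose combinatorial model involves a puncture
in the interior of the polygon. Are the generalized associahedra of types
$D_n$, $E_6$, $E_7$, $E_8$ and $F_4$ inscribable?

Theorem~\ref{theorem_converse} concerns the secondary polytope itself. In
the spirit of~\cite{Manecke-Sanyal}, one may also move its facets while
keeping the normal fan. Is there a polygon, not inscribed in a conic, for
which some polytope with the same normal fan as $\Sigma(P)$ is inscribed in
an ellipsoid?

Finally, the associahedron, the cyclohedron and the permutohedron are the
graph associahedra of the path, the cycle and the complete graph, and all
three are inscribable. Which other graphs have an inscribable graph
associahedron?

\begin{thebibliography}{99}

\bibitem{Bott-Taubes}
{\sc R.\ Bott and C.\ Taubes,} On the self-linking of knots,
{\it J.\ Math.\ Phys.} {\bf 35} (1994), 5247--5287.

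\bibitem{Ceballos-Santos-Ziegler}
{\sc C.\ Ceballos, F.\ Santos and G.\ M.\ Ziegler,}
Many non-equivalent realizations of the associahedron,
{\it Combinatorica} {\bf 35} (2015), 513--551.

\bibitem{Ceballos-Ziegler}
{\sc C.\ Ceballos and G.\ M.\ Ziegler,}
Realizing the associahedron: Mysteries and questions,
in ``Associahedra, Tamari Lattices and Related Structures,''
Progr.\ Math.\ 299, Birkh\"auser, Basel, 2012, 119--127; arXiv:1110.4059.

\bibitem{CFZ}
{\sc F.\ Chapoton, S.\ Fomin and A.\ Zelevinsky,}
Polytopal realizations of generalized associahedra,
{\it Canad.\ Math.\ Bull.} {\bf 45} (2002), 537--566.

\bibitem{GKZ}
{\sc I.\ M.\ Gelfand, M.\ M.\ Kapranov and A.\ V.\ Zelevinsky,}
``Discriminants, Resultants, and Multidimensional Determinants,''
Birkh\"auser, Boston, 1994.

\bibitem{Hohlweg-Lange}
{\sc C.\ Hohlweg and C.\ Lange,}
Realizations of the associahedron and cyclohedron,
{\it Discrete Comput.\ Geom.} {\bf 37} (2007), 517--543.

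\bibitem{Lee}
{\sc C.\ W.\ Lee,} The associahedron and triangulations of the $n$-gon,
{\it European J.\ Combin.} {\bf 10} (1989), 551--560.

\bibitem{Loday}
{\sc J.-L.\ Loday,} Realization of the Stasheff polytope,
{\it Arch.\ Math.} {\bf 83} (2004), 267--278.

\bibitem{Manecke-Sanyal}
{\sc S.\ Manecke and R.\ Sanyal,}
Inscribable fans I: Inscribed cones and virtual polytopes,
{\it Mathematika} {\bf 70} (2024).

\bibitem{Padrol-Ziegler}
{\sc A.\ Padrol and G.\ M.\ Ziegler,} Six topics on inscribable polytopes,
in ``Advances in Discrete Differential Geometry,''
Springer, Berlin, 2016, 407--419.

\bibitem{Reiner}
{\sc V.\ Reiner,} Equivariant fiber polytopes,
{\it Doc.\ Math.} {\bf 7} (2002), 113--132.

\bibitem{Rivin}
{\sc I.\ Rivin,}
A characterization of ideal polyhedra in hyperbolic $3$-space,
{\it Ann.\ of Math.} {\bf 143} (1996), 51--70.

\bibitem{Simion}
{\sc R.\ Simion,} A type-B associahedron,
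{\it Adv.\ in Appl.\ Math.} {\bf 30} (2003), 2--25.

\bibitem{Steinitz}
{\sc E.\ Steinitz,}
\"Uber isoperimetrische Probleme bei konvexen Polyedern,
{\it J.\ Reine Angew.\ Math.} {\bf 159} (1928), 133--143.

\end{thebibliography}

\end{document}
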